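\documentclass[12pt]{scrartcl}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On neckpinches of the planar Minkowski flow: a proof with two discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dipierro, Novaga and Valdinoci showed that the planar flow by $r$-curvature
can disconnect both thin and fat dumbbells. We give one short proof of their
two theorems. The neck is cut by two round discs which shrink while they
approach each other. The $r$-curvature of this barrier takes only two values
at each time, so it is checked by elementary geometry.

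The same argument produces neckpinches from initial sets whose curvature is
bounded independently of~$r$, which answers a question of these authors.
\end{abstract}

\section{Introduction}

This note concerns the formation of singularities in a nonlocal version of
the curve shortening flow. Its purpose is to simplify the proof of the
neckpinch theorems of Dipierro, Novaga and Valdinoci~\cite{DNV}.
\medskip

We first recall the setting. Fix~$r\in(0,1]$. We write~$B_s(q)$ for the open
ball of radius~$s$ and center~$q$, and we set~$B_s:=B_s(0)$ and~$e_2:=(0,1)$.
Let~$E\subset\R^2$ have $C^2$ boundary, with outer normal~$\nu$ and
curvature~$\kappa$ at~$p\in\partial E$ (nonnegative if~$E$ is convex). The
$r$-curvature of~$E$ at~$p$ is~$\kappa_r(E,p):=\kappa_r^++\kappa_r^-$, where
\begin{equation}\label{KAPPA}
\begin{split}
\kappa_r^+&:=\begin{cases}
\dfrac\kappa2+\dfrac1{2r}&\text{if }B_r(p+r\nu)\subseteq\R^2\setminus E,\\
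0&\text{if not,}\end{cases}\\
\kappa_r^-&:=\begin{cases}
\dfrac\kappa2-\dfrac1{2r}&\text{if }B_r(p-r\nu)\subseteq E,\\
0&\text{if not.}\end{cases}
\end{split}
\end{equation}
It arises in the first variation of the Minkowski content at scale~$r$,
see~\cite{CMP12}. The Minkowski flow moves sets~$E_t$ with inner normal
velocity
\begin{equation}\label{FLOW}
v=\kappa_r(E_t,\cdot).
\end{equation}
Viscosity solutions of~\eqref{FLOW} are understood in the sense
of~\cite{DNV}, recalled in Section~\ref{SOL}. Following that paper, we call a
set \emph{$r$-thin} if it lies in a strip of width less than~$2r$, and
\emph{$R$-pudgy} if some ball of radius~$R$ fits inside it.

Under the curve shortening flow, every smooth embedded closed curve stays
embedded until it shrinks to a point~\cite{Gra}. The next two results, which
are Theorems~1.3 and~1.4 of~\cite{DNV}, show that~\eqref{FLOW} behaves
differently. As in~\cite{CSV,DNV}, ``does not shrink to a point'' refers to
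the fact that the set breaks into pieces before its extinction.

\begin{theorem}[Neckpinch of a thin dumbbell]\label{THIN}
Let~$r\le1/4$. There is a connected, $r$-thin
set~$E\subset(-1,1)\times\left(-\frac r2,\frac r2\right)$ with $C^\infty$
boundary such that every viscosity solution of~\eqref{FLOW} starting from~$E$
becomes disconnected, and does not shrink to a point. The set~$E$ consists of
two balls of radius~$r/4$ joined by a neck lying
in~$(-1,1)\times\left(-\frac r{100},\frac r{100}\right)$.
\end{theorem}

\begin{theorem}[Neckpinch of a fat dumbbell]\label{FAT}
Let~$r<R:=1$. There is a connected, $R$-pudgy set~$E\subset(-10,10)^2$ with
$C^\infty$ boundary such that every viscosity solution of~\eqref{FLOW}
starting from~$E$ becomes disconnected, and does not shrink to a point. The
set~$E$ consists of two balls of radius~$R$ joined by a neck lying
in~$(-10,10)\times\left(-\frac r{100},\frac r{100}\right)$.
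\end{theorem}

We deduce both from a single criterion. For~$L>0$, let
\[
\Omega_L:=B_L\setminus\Big(\overline{B_L\big(0,L+\tfrac r{100}\big)}\cup
\overline{B_L\big(0,-L-\tfrac r{100}\big)}\Big),
\]
see Figure~\ref{FIG}.

\begin{theorem}[Pinching criterion]\label{CRIT}
Let~$L\ge4r$ and~$t_\star:=r^2/25$. Suppose that~$\overline E\subset\Omega_L$
and that~$E$ contains two balls~$B_{r/4}(q_\pm)$ centered on opposite sides
of the vertical axis. Then there is~$t_0\in(0,t_\star)$ such that, for every
viscosity solution~$E_t$ of~\eqref{FLOW} starting from~$E$,
\begin{itemize}
\item[(i)] $q_+$ and~$q_-$ are interior points of~$E_t$ for
all~$t\in[0,t_\star)$,
\item[(ii)] $E_t$ does not meet the vertical axis for
any~$t\in(t_0,t_\star)$.
\end{itemize}
In particular, $E_t$ is disconnected for all~$t\in(t_0,t_\star)$.
\end{theorem}

\begin{figure}
\centering
\begin{tikzpicture}[scale=1.15]
\clip (-3,-2.5) rectangle (3,2.5);
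\draw[fill=black!8] (0,2.1) circle (2);
\draw[fill=black!8] (0,-2.1) circle (2);
\draw[dashed] (0,0) circle (2);
\fill[black!60] (-1.5,0) circle (0.36);
\fill[black!60] (1.5,0) circle (0.36);
\fill[black!60] (-1.5,-0.03) rectangle (1.5,0.03);
\node[white] at (1.5,0) {$E$};
\node at (0,1.3) {$D_0^+$};
\node at (0,-1.3) {$D_0^-$};
\node at (2.45,0.3) {$\partial B_L$};
\draw[->,thick] (0,0.8) -- (0,0.25);
\draw[->,thick] (0,-0.8) -- (0,-0.25);
\end{tikzpicture}
\caption{\em A dumbbell between two discs. The region~$\Omega_L$ is the part
of~$B_L$ outside them.}
\label{FIG}
\end{figure}

It is asked in~\cite[Section~1]{DNV} whether singularities can form when the
initial curvature stays bounded as~$r\to0$. The criterion shows that they can.

\begin{theorem}[Neckpinch from bounded curvature]\label{BDD}
There are absolute constants~$C$, $r_0>0$ such that, for each~$r<r_0$, some
smooth connected set~$E\subset B_2$ has~$|\kappa|\le C$ on~$\partial E$ and
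satisfies the hypotheses of Theorem~\ref{CRIT}.
\end{theorem}

Let us compare the argument with earlier ones. The general plan is classical:
inner balls keep the two ends alive while an outer barrier closes the neck.
Cinti, Sinestrari and Valdinoci~\cite{CSV} carried it out for the fractional
mean curvature flow, with a perturbed strip as the outer barrier. The proofs
in~\cite{DNV}, the only ones we know for~\eqref{FLOW}, use two different
perturbed strips. In the thin case the profile is a cosine, and the argument
is written for balls of radius~$r/10^6$. In the fat case a cutoff function
joins a parabola to a concave profile, and the $r$-curvature is bounded
through a series of derivative estimates with a large auxiliary parameter.

Here both strips are replaced by the complement of two discs, and all these
estimates by the two cases of Lemma~\ref{DISCS}. Moreover, every barrier that
we use has compact boundary, so comparison with it is part of the definition
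of solution. The discs play the role of Angenent's shrinking torus~\cite{Ang}
in the neckpinch of surfaces. The closest construction is due to Cesaroni,
Dipierro, Novaga and Valdinoci~\cite[Section~8]{CDNV}, who use two shrinking
and approaching discs as an inner barrier to show that tangent discs do not
fatten under the fractional flow. Our contribution is to use the complement
of such a pair for~\eqref{FLOW}, where its $r$-curvature can be computed
exactly.
\medskip

Section~\ref{SOL} fixes the notion of solution. Theorem~\ref{CRIT} is proved
in Section~\ref{PCRIT}. Sections~\ref{PDUMB} and~\ref{PBDD} write down the
initial sets for the other three theorems.

\section{Viscosity solutions of~\eqref{FLOW}}\label{SOL}

We use the definition by barriers of~\cite[Section~2]{DNV}, which
follows~\cite{Ilm,BN}. Consider a family of sets indexed by~$t\in[0,b]$.
Assume that all their boundaries lie in one bounded open set, on which the
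signed distance from the boundary is $C^2$ in space and $C^1$ in time. The
family is \emph{fast} if its inner normal velocity satisfies~$v>\kappa_r$ at
every boundary point and time, and \emph{slow} if it satisfies~$v<\kappa_r$.
A family indexed by~$[0,t_\star)$ is fast, or slow, if it is so on~$[0,b]$
for each~$b<t_\star$. Both properties are invariant under translations.

By definition, a viscosity solution~$E_t$ starting from~$E$ obeys comparison
with these families. We need this only for barriers that start at time zero
with a strict inclusion:
\begin{equation}\label{COMP}
\begin{split}
U_t\text{ fast and }\overline{U_0}\subset\operatorname{int}E
\quad&\Longrightarrow\quad U_t\subseteq E_t,\\
V_t\text{ slow and }\overline E\subset\operatorname{int}V_0
\quad&\Longrightarrow\quad E_t\subseteq V_t.
\end{split}
\end{equation}
Solutions are continued by the empty set after extinction. No uniqueness,
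symmetry or regularity of~$E_t$ is assumed. For the more recent
distributional formulation of the flow, which is not used here,
see~\cite{ACM} and its references.

\section{Proof of Theorem~\ref{CRIT}}\label{PCRIT}

\subsection{The two-disc barrier}

Let~$L\ge4r$. For~$t\in[0,t_\star)$ we set
\[
\delta(t):=\frac r{100}-\frac t{4r}=\frac{t_\star-t}{4r},\qquad
\rho(t):=L\left(1-\frac{2t}{r^2}\right),\qquad h:=\rho+\delta,
\]
and
\[
D_t^\pm:=B_{\rho(t)}\big(\pm h(t)\,e_2\big),\qquad
V_t:=\R^2\setminus\overline{D_t^+\cup D_t^-}.
\]
The discs have radius~$\rho$ and are at distance~$2\delta$ from each other,
with
\begin{equation}\label{RANGE}
0<\delta\le\frac r{100}\qquad\text{and}\qquad 2r<\frac{3L}4<\rho\le L.
\end{equation}
The signed distance from~$\partial V_t$ is smooth away from the horizontal
axis and the two segments traced by the centers. The circles never meet these
sets, since~$\delta>0$ and each center moves by less than~$L/10$. Hence~$V_t$
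has the regularity required in Section~\ref{SOL}.

\begin{lemma}\label{DISCS}
The family~$V_t$ is slow.
\end{lemma}

\begin{proof}
By symmetry, it suffices to consider a point~$p=he_2+\rho\,\omega$ of the
upper circle, where~$\omega=(\sin\theta,-\cos\theta)$. The inner normal
of~$V_t$ at~$p$ is~$\omega$, so
\begin{equation}\label{VEL}
v=\rho'-h'\cos\theta=\frac{\cos\theta}{4r}-\frac{2L}{r^2}\,(1-\cos\theta).
\end{equation}
We have~$\kappa=-1/\rho$, and the exterior tangent ball~$B_r(p-r\omega)$ lies
in~$D_t^+$. Thus~$\kappa_r$ depends only on whether the interior tangent
ball~$B_r(p+r\omega)$ is contained in~$V_t$.

If it is not, then~\eqref{KAPPA}, \eqref{RANGE} and~\eqref{VEL} give
\[
\kappa_r=\frac1{2r}-\frac1{2\rho}>\frac1{4r}\ge v.
\]

If it is, then~$\kappa_r=-1/\rho$. The center~$he_2+(\rho+r)\,\omega$ of this
ball is at distance exactly~$\rho+r$ from~$he_2$ and at least~$\rho+r$
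from~$-he_2$. So it lies in the closed upper half-plane, that is,
$(\rho+r)\cos\theta\le\rho+\delta$. By~\eqref{RANGE},
\begin{equation}\label{ANGLE}
1-\cos\theta\ge\frac{r-\delta}{\rho+r}\ge\frac r{2L},
\end{equation}
and therefore
\[
v\le\frac1{4r}-\frac1r<-\frac1{2r}<-\frac1\rho=\kappa_r.\qedhere
\]
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{CRIT}}

To prove~(i), let~$s(t):=\sqrt{3(t_\star-t)/2}$. Then~$0<s<r/4$
on~$[0,t_\star)$, because~$3/50<1/16$. The balls~$B_{s(t)}(q_\pm)$ are fast,
since
\[
\kappa_r=\frac1{2s}+\frac1{2r}<\frac3{4s}=-s'=v.
\]
By~\eqref{COMP} they remain inside~$E_t$, which gives~(i).

To prove~(ii), note first that the constant family~$B_L$ is slow,
as~$\kappa_r=1/L>0$. Hence~$E_t\subseteq B_L$. Next, $\overline E$ is a
compact subset of the open set~$V_0$, so there is~$\e\in(0,r/100)$ such
that~$\overline E$ lies in both translates~$V_0\pm\e e_2$. We apply
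Lemma~\ref{DISCS} and~\eqref{COMP} to each translate, and find that
\[
E_t\ \text{ meets neither }\ D_t^+-\e e_2\ \text{ nor }\ D_t^-+\e e_2
\qquad\text{for }t\in[0,t_\star).
\]
Let~$t_0:=t_\star-4r\e$. For~$t\in(t_0,t_\star)$ we have~$\delta<\e$. The
first of these discs cuts the vertical axis in the
interval~$(\delta-\e,\,2\rho+\delta-\e)$, which then contains~$[0,L]$
by~\eqref{RANGE}. In the same way, the second covers~$[-L,0]$.
Since~$E_t\subseteq B_L$, this proves~(ii).\qed

\section{Proof of Theorems~\ref{THIN} and~\ref{FAT}}\label{PDUMB}

Take~$(L,R):=(1,r/4)$ for Theorem~\ref{THIN} and~$(L,R):=(8,1)$ for
Theorem~\ref{FAT}. In both cases~$L\ge4r$ and~$r/4\le R<L/4$. Let
\[
d:=\frac{3L}4,\qquad q_\pm:=(\pm d,0),\qquad\eta:=\frac r{200}.
\]
The points~$q_\pm$ are at distance more than~$\sqrt{d^2+L^2}=5L/4>L+R$ from
the centers of~$D_0^\pm$, and~$d+R<L$. So~$\Omega_L$ contains the closures of
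the balls~$B_R(q_\pm)$. It also contains the
rectangle~$N:=[-d,d]\times[-\eta,\eta]$. Hence Theorem~\ref{CRIT} applies to
any set~$E$ made of these two balls and a neck inside~$N$. Such a set is
$R$-pudgy and lies in~$(-L,L)\times(-R,R)$, which gives the stated inclusions
and, in the first case, the $r$-thinness.

It remains to choose the neck so that~$E$ is smooth and connected, which is a
matter of rounding four corners. Explicitly,
let~$\chi\in C^\infty(\R,[0,1])$ equal~$1$ for~$|x|\le d-R$ and~$0$
for~$|x|\ge d-\sqrt{R^2-\eta^2}$, and set
\[
w_0(x):=R^2-(|x|-d)^2,\qquad w:=\chi\eta^2+(1-\chi)\,w_0,\qquad
E:=\{(x,y):y^2<w(x)\}.
\]
The function~$w$ is smooth, is positive exactly for~$|x|<d+R$, and has only
simple zeros. So~$E$ is connected with $C^\infty$ boundary.
Wherever~$\chi\ne0$ we have~$w_0\le w\le\eta^2$, so~$E$ is the union of the
two balls~$\{y^2<w_0(x)\}$ and a subset of~$N$.\qed

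\section{Proof of Theorem~\ref{BDD}}\label{PBDD}

For~$\eta\in[0,1/2]$, consider the open set
\[
F_\eta:=\Big\{(x,y):|x|<1,\ |y|<\Big(\eta+\frac{x^2}4\Big)\sqrt{1-x^2}\Big\}.
\]
Its boundary is traced
by~$\gamma_\eta(\theta):=\big(\cos\theta,\,(\eta+\frac14\cos^2\theta)\sin\theta\big)$,
which is a simple closed curve if~$\eta>0$. The vector~$\gamma_\eta'$ never
vanishes, even for~$\eta=0$: its first component is~$-\sin\theta$, and where
this is zero the second is~$\pm(\eta+\frac14)$. The curvature
of~$\gamma_\eta$ is therefore a continuous function
of~$(\theta,\eta)\in[0,2\pi]\times[0,1/2]$, so its modulus is bounded by an
absolute constant~$C$.

Choose~$r_0\in(0,1/2)$ with~$B_{r_0}(\pm\frac12,0)\subset F_0$. For~$r<r_0$,
take~$L:=2$ and~$E:=F_{r/200}$. This set contains~$F_0$, and hence the
balls~$B_{r/4}(\pm\frac12,0)$. Its closure lies in~$B_2$ and
in~$\{|y|\le\frac r{200}+\frac{x^2}4\}$. The closures of the discs~$D_0^\pm$
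lie in~$\{|y|\ge\frac r{100}+\frac{x^2}4\}$,
because~$2-\sqrt{4-x^2}\ge x^2/4$ for~$|x|\le2$.
Thus~$\overline E\subset\Omega_2$.\qed

\begin{remark}
The same barriers work for the regularized flow of~\cite{CMP12,CMP15}. In the
form given in~\cite[Section~2]{DNV}, its velocity
is~$\int\kappa_\sigma\,d\mu(\sigma)$, for a positive measure~$\mu$
on~$[r/2,r]$ of finite mass~$m>0$. The three barrier inequalities of
Section~\ref{PCRIT} remain true with~$\kappa_\sigma$ in place of~$\kappa_r$,
for every~$\sigma\in[r/2,r]$. Indeed, the ball~$B_L$ and the first case of
Lemma~\ref{DISCS} are treated as before. In the second case, \eqref{ANGLE}
becomes~$1-\cos\theta\ge\frac{\sigma-\delta}{\rho+\sigma}\ge\frac{3r}{8L}$,
which still gives~$v\le-\frac1{2r}<-\frac1\rho$. For the small balls,
$\kappa_\sigma\le\frac1{2s}+\frac1r<\frac3{4s}$. Integrating in~$\sigma$
shows that Theorem~\ref{CRIT} holds, with all times divided by~$m$, for every
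evolution that satisfies~\eqref{COMP} for the regularized velocity.
\end{remark}

\end{document}
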